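\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
\newcommand{\Qbar}{\overline{\QQ}}

\title[Height growth beyond cohomological hyperbolicity]{Height growth for automorphisms beyond cohomological hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

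\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that heights grow exponentially along every dense orbit of an automorphism of positive entropy. We prove this in arbitrary dimension for primitive automorphisms of varieties with pseudo-effective anticanonical class, provided the eigenvalues of modulus one on the N\'eron--Severi space are semisimple. For threefolds with pseudo-effective anticanonical class, we prove the conjecture for every automorphism whose first and second dynamical degrees coincide. Under Vojta's conjecture, both results hold without the hypothesis on the anticanonical class. The proofs combine the $p$-adic interpolation of orbits with an interpolation determinant and an exponential lower bound for Seshadri constants on the graphs of the iterates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height of a point should grow under iteration as fast as the degree of the map does, unless the orbit stays in a proper closed subset. For automorphisms, the usual way to prove this is to write a big divisor as a sum of classes that are expanded or contracted, and to apply Northcott's theorem. This is not possible when two consecutive dynamical degrees are equal. In this paper we obtain exponential growth in that situation by a method from transcendence theory.

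The method uses the degree growth of the map directly. If the heights along an orbit grow slowly, then the graphs of the iterates carry polarizations which separate jets of very high order at the points of the orbit, while giving these points small height. On the other hand, the points lie on a $p$-adic analytic arc. The product formula turns these two facts into a lower bound for the height attached to the canonical class.

\subsection{The Kawaguchi--Silverman conjecture}
Let $X$ be a projective variety of dimension $n$ over $\Qbar$, let $L$ be an ample divisor, and let $f$ be an automorphism of $X$. The \emph{dynamical degrees} of $f$ and the \emph{arithmetic degree} of $x\in X(\Qbar)$ are
\[
\lambda_i(f)=\lim_{j\to\infty}\big((f^{j*}L)^i\cdot L^{n-i}\big)^{1/j},
\qquad
\alpha_f(x)=\lim_{j\to\infty}\max\{1,h_L(f^j(x))\}^{1/j}.
\]
The second limit exists and is at most $\lambda_1(f)$ by \cite{KS2}. The following is the conjecture of \cite{KS1} in the case of automorphisms.

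\begin{conjecture}[Kawaguchi--Silverman]\label{conj:ks}
If the forward orbit of $x$ is Zariski dense in $X$, then $\alpha_f(x)=\lambda_1(f)$.
\end{conjecture}

The conjecture is known for surfaces \cite{Kaw,KS3}, abelian varieties \cite{KS2,Sil}, hyperk\"ahler varieties \cite{LS}, and smooth threefolds with $q(X)>0$ \cite{CLO}. We refer to \cite{Mat} for a survey.

One calls $f$ \emph{cohomologically hyperbolic} if a single $\lambda_p(f)$ is larger than all the others. For such $f$, Matsuzawa and Wang \cite{MW} showed that every dense orbit has arithmetic degree larger than one, and they proved Conjecture \ref{conj:ks} when $p=1$. For a general automorphism with $\lambda_1(f)>1$, even the inequality $\alpha_f(x)>1$ is open.

\subsection{Exponential growth of heights: arbitrary dimension}
An automorphism $f$ is \emph{primitive} if there is no $f$-equivariant dominant rational map $X_\CC\dashrightarrow Y$ with $0<\dim Y<\dim X$. An eigenvalue of a linear map is \emph{semisimple} if all its Jordan blocks have size one. Our first result allows any number of dynamical degrees to coincide.

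\begin{theorem}[Main Result, I]\label{thm:primitive}
Let $X$ be a smooth projective variety over $\Qbar$ with $-K_X$ pseudo-effective. Let $f$ be a primitive automorphism of $X$ with $\lambda_1(f)>1$, and assume that the eigenvalues of modulus one of $f^*$ on $N^1(X)_\CC$ are semisimple. Then the following statements hold.
\begin{enumerate}
\item Every $x\in X(\Qbar)$ with dense orbit satisfies $\alpha_f(x)>1$.
\item If each ratio $\lambda_i(f)/\lambda_{i-1}(f)$ is either equal to $\lambda_1(f)$ or at most $1$, then Conjecture \ref{conj:ks} holds for $f$.
\end{enumerate}
\end{theorem}

As the dynamical degrees are log-concave, the condition in (2) holds for instance when $\lambda_2(f)\leq\lambda_1(f)$.

\subsection{Exponential growth of heights: threefolds}
An automorphism of a smooth threefold with $\lambda_1(f)>1$ fails to be cohomologically hyperbolic exactly when $\lambda_1(f)=\lambda_2(f)$. Call this number $\lambda$. There are non-zero nef classes $D_+$ and $D_-$, unique up to scaling, with $f^*D_\pm=\lambda^{\pm1}D_\pm$, and their sum is not big. In this setting we need neither primitivity nor semisimplicity.

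\begin{theorem}[Main Result, II]\label{thm:threefold}
Let $f$ be an automorphism of a smooth projective threefold $X$ over $\Qbar$ with $\lambda_1(f)=\lambda_2(f)>1$.
\begin{enumerate}
\item If $K_X\cdot D_+\cdot D_-\leq0$, then Conjecture \ref{conj:ks} holds for $f$. This applies whenever $-K_X$ is pseudo-effective.
\item In general, if $x$ is a counterexample to Conjecture \ref{conj:ks} for $f$, then
\[
h_L(f^j(x))=O(j)\qquad\text{and}\qquad \limsup_{j\to\infty}\frac{h_{K_X}(f^j(x))}{j}>0.
\]
\end{enumerate}
\end{theorem}

\subsection{Ingredients of the proofs}
We call an integral curve $C\subset X$ \emph{neutral} if the degrees $L\cdot f^j(C)$, for $j\geq0$, are bounded by a polynomial in $j$. Both theorems follow from the next result, which holds for every automorphism.

\begin{theorem}[Main Result, III]\label{thm:dichotomy}
Let $f$ be an automorphism of a smooth projective variety $X$ over $\Qbar$, and let $x\in X(\Qbar)$ be a point with infinite orbit and $\alpha_f(x)=1$. If $x$ lies on no neutral curve, then
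\[
\limsup_{j\to\infty}\frac{h_{K_X}(f^j(x))}{j}>0.
\]
\end{theorem}

The geometric input is Proposition \ref{prop:seshadri}. It says that, away from the neutral curves, the Seshadri constants of $L+f^{m*}L$ grow exponentially in $m$, uniformly in the point. Its proof cuts down a subvariety containing a given curve one dimension at a time, as is usual for zero estimates; compare \cite{ELN}.

The arithmetic input is the $p$-adic interpolation of orbits, developed by Bell, Ghioca and Tucker \cite{BGT} and used by Amerik \cite{Am} to construct infinite orbits. We need it in the following form \cite{Poo}, where angle brackets denote restricted power series.

\begin{theorem}[Poonen]\label{thm:poonen}
Let $p$ be an odd prime, and let $g\in\ZZ_p\langle z_1,\dots,z_n\rangle^n$ satisfy $g(z)\equiv z \bmod p$. Then there is $G\in\ZZ_p\langle z_1,\dots,z_n,t\rangle^n$ with $G(z,j)=g^j(z)$ for every integer $j\geq0$.
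\end{theorem}

The two inputs meet in an interpolation determinant in the sense of Laurent \cite{Lau}. We bound it at one prime as in Heath-Brown's determinant method \cite{HB}. Seshadri constants were used to obtain interpolation estimates on commutative algebraic groups by Fischler and Nakamaye \cite{FN}.

\subsection{Overview}
We close with the most closely related work and with what is left open.

For automorphisms of threefolds, Lesieutre and Satriano \cite{LS} obtained conditional results in Kodaira dimension zero, and Li \cite{Li} studied the reduction to the weak Calabi--Yau and rationally connected cases. Congruences along an orbit were used to bound heights from below by Dimitrov \cite{Dim} for self-maps of affine space. Bell, Ghioca and Satriano \cite{BGS} proved a logarithmic lower bound for arbitrary endomorphisms. The bounds in these last two papers are far from exponential.

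We do not settle Conjecture \ref{conj:ks} for all automorphisms of threefolds. We do not treat the case $\lambda_2(f)>\lambda_1(f)$. When $\lambda_1(f)=\lambda_2(f)$ and $K_X\cdot D_+\cdot D_->0$, we can exclude the orbits in Theorem \ref{thm:threefold}.(2) only by assuming Vojta's conjecture; see Remark \ref{rem:vojta}.

\begin{con}
Varieties are integral and defined over $\Qbar$ unless stated otherwise, and we fix an embedding $\Qbar\subset\CC$. Orbits are forward orbits, and we write $x_j=f^j(x)$. We write $N^1(X)$ and $N_1(X)$ for the lattices of divisors and curves modulo numerical equivalence, and $q(X)=h^1(X,\OO_X)$. The divisor $L$ is very ample.
\end{con}

\section{Neutral curves and Seshadri constants}

In this section $f$ is an automorphism of a smooth projective variety $X$ of dimension $n$. We study the local positivity of the very ample divisors
\[
A_m=L+f^{m*}L,\qquad m\geq0.
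\]
Fix a norm on $N_1(X)_\RR$. On effective classes it is comparable to the degree with respect to $L$. We call $\gamma\in N_1(X)$ \emph{neutral} if $\|f^j_*\gamma\|$ is bounded by a polynomial in $j\geq0$.

\begin{lemma}\label{lem:liouville}
A class $\gamma\in N_1(X)$ is neutral if and only if it lies in the sum of the generalized eigenspaces of $f_*$ belonging to roots of unity. Moreover, there are constants $\rho>1$ and $c_0>0$ with the following property. If $\gamma$ is effective and not neutral, and $\Delta\geq\max\{2,L\cdot\gamma\}$, then
\[
f^{j*}L\cdot\gamma\geq\Delta^{-c_0}\rho^{\,j}\qquad\text{for all } j\geq0.
\]
\end{lemma}

\begin{proof}
For each eigenvalue $\theta$ of $f^*$ with $|\theta|>1$, choose a Jordan basis of its generalized eigenspace in $N^1(X)_{\Qbar}$. Let $\rho>1$ be at most the modulus of each such $\theta$.

Suppose that $\gamma$ is orthogonal to all these basis vectors. The minimal polynomial of $\gamma$ under $f_*$ is monic and integral, and its roots are non-zero of modulus at most one. By Kronecker's theorem they are roots of unity, and so $\gamma$ is neutral.

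Otherwise, choose a Jordan chain which is not orthogonal to $\gamma$. Starting from its eigenvector, let $H$ be the first member with $H\cdot\gamma\neq0$. Then
\[
H\cdot f^j_*\gamma=\theta^j(H\cdot\gamma),
\]
so that $\gamma$ is not neutral. The number $H\cdot\gamma$ lies in a fixed number field and has bounded denominator. If $\gamma$ is effective, all its conjugates are $O(\Delta)$. Taking the norm to $\QQ$ gives $|H\cdot\gamma|\geq\Delta^{-O(1)}$. Since $|H\cdot f^j_*\gamma|=O(L\cdot f^j_*\gamma)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:section}
Let $W\subset X$ be a subvariety of dimension $d\geq1$ with $L^d\cdot W\leq\Delta$, let $y\in W$, and let $b\geq1$ be an integer. Let $A$ be a very ample divisor such that
\[
a:=A^d\cdot W>d!\,\Delta\,(2b)^d.
\]
Then $\OO_W(2aA)$ has a non-zero section whose germ at $y$ lies in $\mm_y^{2ab}\OO_W(2aA)$.
\end{lemma}

\begin{proof}
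Embed $W$ by $A$. A general linear projection maps it birationally onto a hypersurface of degree $a$ in $\PP^{d+1}$. Therefore
\[
h^0(W,2aA)\geq\binom{2a+d+1}{d+1}-\binom{a+d+1}{d+1}\geq\frac{a^{d+1}}{d!}.
\]
Put $k=2ab$. As $L$ is very ample, the sections of $(k-1)L$ surject onto $\OO_{W,y}/\mm_y^k$. The degree of a non-degenerate projective variety exceeds its codimension, so that
\[
\dim\OO_{W,y}/\mm_y^k\leq h^0(W,(k-1)L)\leq\Delta(k-1)^d+d\leq\Delta k^d.
\]
Our assumption says that $a^{d+1}/d!>\Delta k^d$, and the section exists.
\end{proof}

\begin{proposition}\label{prop:seshadri}
There are $\delta>0$ and $m_0$ such that, for every $m\geq m_0$, every integral curve $C\subset X$ which is not neutral, and every $y\in C$, we have
\[
A_m\cdot C>\lfloor e^{\delta m}\rfloor\,\mult_yC.
\]
\end{proposition}

\begin{proof}
The constants $c_1,c_2\geq1$ below depend only on $X$, $L$ and $f$. We take $\delta$ small in terms of these constants, and then $m_0$ large. Put $Q=\lfloor e^{\delta m}\rfloor$, and suppose that $A_m\cdot C\leq Q\mult_yC$.

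Decompose $N_1(X)_\RR$ into the part on which the eigenvalues of $f_*$ have modulus larger than one and its invariant complement. The negative powers of $f_*$ are bounded on the first part, and the positive powers grow polynomially on the second. Hence
\[
\|f^i_*C\|\leq m^{O(1)}\big(\|C\|+\|f^m_*C\|\big)\qquad\text{for } 0\leq i\leq m.
\]
As $m$ is large, this gives
\begin{equation}\label{eq:intermediate}
A_i\cdot C\leq Q^2\mult_yC\qquad\text{for } 0\leq i\leq m.
\end{equation}

Let $W\supset C$ be a subvariety of dimension $d\geq2$ with $L^d\cdot W\leq\Delta$, where $\Delta\geq Q$. The curve $C$ is a component of a proper intersection of $W$ with $d-1$ hypersurfaces. Thus the class $L^{d-1}\cdot W$ is not neutral, and Lemma \ref{lem:liouville} gives
\[
A_i^d\cdot W\geq f^{i*}L\cdot L^{d-1}\cdot W\geq\Delta^{-c_0}\rho^{\,i}.
\]
Consequently, there is an integer $0\leq i\leq c_1\log\Delta$ with
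\[
a:=A_i^d\cdot W>d!\,\Delta\,(4Q^2)^d.
\]
Fix $\Lambda\geq1$ with $\Lambda L-f^*L$ nef. Then $a\leq(2\Lambda^i)^d\Delta$, and so $2a^2\leq\Delta^{c_2}$.

Assume that $c_1\log\Delta\leq m$, and let $\sigma$ be the section given by Lemma \ref{lem:section} for $A=A_i$ and $b=2Q^2$. If $\sigma$ did not vanish on $C$, we would have $2a\,A_i\cdot C\geq4aQ^2\mult_yC$, contrary to \eqref{eq:intermediate}. Therefore $C$ lies in a component $W'$ of the divisor of $\sigma$. This component has dimension $d-1$, and
\[
L^{d-1}\cdot W'\leq2a\,A_i\cdot L^{d-1}\cdot W\leq2a^2\leq\Delta^{c_2}.
\]

We start with $W=X$ and $\Delta=Q$, and apply this step $n-1$ times. This is allowed if $c_1c_2^n\delta\leq1$. It yields $L\cdot C\leq Q^{c_2^n}$. Since $\mult_yC\leq L\cdot C$, Lemma \ref{lem:liouville} now shows that
\[
Q^{-c_0c_2^n}\rho^{\,m}\leq A_m\cdot C\leq Q^{1+c_2^n}.
\]
This is impossible when $\delta(1+c_2^n+c_0c_2^n)<\log\rho$.
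\end{proof}

\begin{lemma}\label{lem:jets}
Let $y_1,\dots,y_J$ be distinct points of $X$, none of which lies on a neutral curve. Let $m\geq m_0$, and let $T\geq1$ be an integer with $JT<\lfloor e^{\delta m}\rfloor$. Then, for all large $\ell$, the evaluation map
\[
H^0(X,\ell A_m)\longrightarrow\bigoplus_{j=1}^J\OO_X(\ell A_m)\otimes\OO_{X,y_j}/\mm_{y_j}^{\ell T}
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\pi$ be the blow-up of the points $y_j$, with exceptional divisors $E_j$, and put $Q=\lfloor e^{\delta m}\rfloor$. Each $\pi^*A_m-QE_j$ is nef by Proposition \ref{prop:seshadri}. Their average $\pi^*A_m-(Q/J)\sum E_j$ is therefore nef. Since $0<T<Q/J$, the divisor $\pi^*A_m-T\sum E_j$ is ample, and the lemma follows from Serre vanishing.
\end{proof}

\section{Orbits of arithmetic degree one}

In this section we prove Theorem \ref{thm:dichotomy}. We may replace $f$ by an iterate and $x$ by another point of its orbit. Indeed, the hypotheses are preserved, and the conclusion for the new pair implies it for the old one.

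Choose a number field $F$ over which $X$, $f$, $x$ and the embedding $X\subset\PP^N$ given by $L$ are defined. Choose a finite set $S$ of places, containing the archimedean ones, such that the closure $\mathcal X$ of $X$ in $\PP^N_{\OO_{F,S}}$ is smooth and $f$ extends to an automorphism of $\mathcal X$.

We give $L$ the metrics defined by the maximum of the homogeneous coordinates $Z_0,\dots,Z_N$, and $f^{m*}L$ their pull-backs. We give $\omega_X$ the model metric at $v\notin S$, and any continuous metric at $v\in S$. Heights are computed with these metrics and with the weights $n_v=[F_v:\QQ_v]/[F:\QQ]$. In particular,
\begin{equation}\label{eq:heightA}
h_{A_m}(x_j)=h_L(x_j)+h_L(x_{j+m}).
\end{equation}

\subsection{The $p$-adic arc}
Fix a place $\mathfrak p\notin S$ with $F_{\mathfrak p}=\QQ_p$ and $p$ odd. Write the completed local ring of $\mathcal X$ at the reduction of $x$ modulo $\mathfrak p$ as $\ZZ_p[[u_1,\dots,u_n]]$.

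\begin{lemma}\label{lem:arc}
After replacing $f$ and $x$ as above and permuting the $u_i$, there are $\psi\in p\ZZ_p[[t]]^n$ and an integer $a\geq1$ such that $u(x_j)=\psi(p^aj)$ for all $j\geq0$, and $|\psi_1'|_p$ is a non-zero constant on $p^a\ZZ_p$.
\end{lemma}

\begin{proof}
An iterate of $f$ fixes the reduction of $x$ and acts trivially on the finite ring $\ZZ_p[[u]]/(p,u)^2$. Replace $f$ by this iterate. In the coordinates $z=u/p$ it satisfies the hypothesis of Theorem \ref{thm:poonen}. Thus $u(x_j)=\varphi(j)$ for some $\varphi\in p\ZZ_p\langle t\rangle^n$.

As the orbit is infinite, we may assume that $\varphi_1$ is not constant. Choose an integer $j_0\geq0$ with $\varphi_1'(j_0)\neq0$, and put $\psi(t)=\varphi(j_0+t)$. It remains to replace $x$ by $x_{j_0}$ and $f$ by $f^{p^a}$, with $a$ large.
\end{proof}

From now on $f$ and $x$ are fixed as in Lemma \ref{lem:arc}, and $\delta$ and $m_0\geq1$ are the constants of Proposition \ref{prop:seshadri} for this $f$.

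\subsection{The interpolation determinant}
Let $J,T\geq1$ and $m\geq m_0$ be integers with $JT<\lfloor e^{\delta m}\rfloor$, and let $\ell$ be large. All implied constants below are independent of $J$, $T$, $m$ and $\ell$. Put
\[
k=\ell T,\qquad r=\binom{k+n-1}{n},\qquad s=\binom{k+n-1}{n+1}=\frac{r(k-1)}{n+1},\qquad R=Jr.
\]
The space $V_j=\OO_X(\ell A_m)\otimes\OO_{X,x_j}/\mm_{x_j}^k$ has dimension $r$. Let $\tau$ be a local generator of $\OO_X(\ell A_m)$, and let $w_1,\dots,w_n$ be local coordinates at $x_j$. Sending the exterior product of the basis $(\tau w^\beta)_{|\beta|<k}$ to $\tau^{r}\otimes(dw_1\wedge\dots\wedge dw_n)^s$ defines an isomorphism
\begin{equation}\label{eq:det}
\det V_j\cong\big(\OO_X(\ell rA_m)\otimes\omega_X^{\otimes s}\big)\big|_{x_j}.
\end{equation}
It is independent of $\tau$ and $w$, because a change of these is triangular for the $\mm_{x_j}$-adic filtration. In particular, it can be computed with analytic coordinates over any completion of $F$.

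The graph of $f^m$ embeds $X$ in $\PP^N\times\PP^N$. As $\ell$ is large, $H^0(X,\ell A_m)$ is spanned by the monomials $Z^\mu\cdot f^{m*}Z^\nu$ with $|\mu|=|\nu|=\ell$. The points $x_1,\dots,x_J$ are distinct and lie on no neutral curve. By Lemma \ref{lem:jets}, we can therefore choose monomials $\sigma_1,\dots,\sigma_R$ which map to a basis of $V_1\oplus\dots\oplus V_J$. Their exterior product is a non-zero element
\[
\Theta\in\bigotimes_{j=1}^J\det V_j.
\]
By \eqref{eq:det} and the product formula,
\begin{equation}\label{eq:product}
-\sum_vn_v\log\|\Theta\|_v=\sum_{j=1}^J\big(\ell r\,h_{A_m}(x_j)+s\,h_{K_X}(x_j)\big).
\end{equation}

\begin{lemma}\label{lem:cauchy}
If $v\notin S$, then $\|\Theta\|_v\leq1$. If $v\in S$, then $\log\|\Theta\|_v\leq R\log R+O(Rkm)$.
\end{lemma}

\begin{proof}
For $v\notin S$, the point $x_j$ extends to a section of the smooth scheme $\mathcal X$ over $\OO_v$. Choose $\tau$ and $w$ integrally along this section. Then the Taylor coefficients of the $\sigma_i$ are integral, and the first claim follows.

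Let $v\in S$, and let $\CC_v$ be a completed algebraic closure of $F_v$. We use the chordal distance on $\PP^N(\CC_v)$. The implicit function theorem gives, for each $y\in X(F_v)$, an analytic chart $\phi_y$ from the closed unit polydisc in $\CC_v^n$ to $X$ with $\phi_y(0)=y$. Since $X(F_v)$ is compact, we can choose these charts so that their Lipschitz constants, and the norms at $y$ of the coordinate volume forms, are bounded independently of $y$.

The morphism $f$ is Lipschitz on $X(\CC_v)$. After rescaling $\phi_{x_j}$ by a factor $e^{-O(m)}$, the images of $\phi_{x_j}$ and $f^m\circ\phi_{x_j}$ thus lie within distance $1/4$ of $x_j$ and $x_{j+m}$ respectively. The rescaled coordinates $w$ satisfy
\[
\log\|dw_1\wedge\dots\wedge dw_n\|_v\leq O(m)\qquad\text{at } x_j.
\]

Let $Z_b$ and $Z_{b'}$ be coordinates of largest absolute value at $x_j$ and $x_{j+m}$, and take $\tau=Z_b^\ell\cdot f^{m*}Z_{b'}^\ell$. Then $\tau$ has norm one at $x_j$, and each $\sigma_i/\tau$ is an analytic function on the unit polydisc bounded by $4^\ell$. By Cauchy's inequalities, its Taylor coefficients satisfy the same bound. Therefore
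\[
\|\Theta\|_v\leq R!\,4^{\ell R}\,e^{O(Jsm)}.
\]
As $\ell\leq k$ and $Js\leq Rk$, this proves the second claim.
\end{proof}

\begin{lemma}\label{lem:padic}
We have
\[
\log\|\Theta\|_{\mathfrak p}\leq-\frac{Rk(J-1)}{2n}\log p+O(Rk).
\]
\end{lemma}

\begin{proof}
Put $t_j=p^aj$, and consider the map
\[
\Psi(t,w_2,\dots,w_n)=\psi(t)+(0,w_2,\dots,w_n).
\]
It sends $(t_j,0)$ to $u(x_j)$ with Jacobian $\psi_1'(t_j)$. Hence $t-t_j,w_2,\dots,w_n$ are local coordinates at $x_j$, and the norm of their volume form is a constant independent of $j$. These volume forms contribute $O(Js)=O(Rk)$ to $\log\|\Theta\|_{\mathfrak p}$.

Let $\tau$ generate the model of $\OO_X(\ell A_m)$ at the common reduction of the $x_j$. Then $\sigma_i/\tau\in\ZZ_p[[u]]$, so that
\[
(\sigma_i/\tau)\circ\Psi=\sum_{\beta\in\ZZ_{\geq0}^{n-1}}g_{i,\beta}(t)\,w^\beta,\qquad g_{i,\beta}\in\ZZ_p[[t]].
\]
For $|\beta|<k$, put $k_\beta=k-|\beta|$. In these coordinates, $\Theta$ is the determinant of the images of the $R$ vectors $(g_{i,\beta})_\beta$ in the lattice
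\[
\bigoplus_{|\beta|<k}\ \bigoplus_{j=1}^J\ZZ_p[t]/(t-t_j)^{k_\beta}.
\]
By Weierstrass division, the image of $\ZZ_p[[t]]$ in the summand indexed by $\beta$ is spanned by $1,t,\dots,t^{Jk_\beta-1}$. The determinant of these vectors is the confluent Vandermonde determinant
\[
\pm\prod_{j<j'}(t_{j'}-t_j)^{k_\beta^2}.
\]
As $p$ divides every $t_{j'}-t_j$, our determinant has valuation at least $\binom J2\sum_\beta k_\beta^2$. Finally $\sum_\beta k_\beta=r$, and there are $\binom{k+n-2}{n-1}=rn/(k+n-1)$ indices $\beta$. The Cauchy--Schwarz inequality gives $\sum_\beta k_\beta^2\geq rk/n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Insert Lemmas \ref{lem:cauchy} and \ref{lem:padic} into \eqref{eq:product}, divide by $Rk$, and let $\ell$ tend to infinity. Then $(\log R)/k\to0$ and $s/(rk)\to1/(n+1)$. We obtain constants $c,c'>0$, independent of $J$, $T$ and $m$, such that
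\begin{equation}\label{eq:main}
c(J-1)\leq c'm+\frac1{JT}\sum_{j=1}^Jh_{A_m}(x_j)+\frac1{(n+1)J}\sum_{j=1}^Jh_{K_X}(x_j).
\end{equation}
For $J$ large, take $m=\lceil cJ/(2c')\rceil$ and $T=\lfloor e^{\delta m/2}\rfloor$. Then $m\geq m_0$ and $JT<\lfloor e^{\delta m}\rfloor$, as required. Since $\alpha_f(x)=1$, formula \eqref{eq:heightA} shows that $h_{A_m}(x_j)\leq e^{o(J)}$ for $j\leq J$. As $T$ grows exponentially in $J$, the middle term on the right of \eqref{eq:main} tends to zero. Therefore
\[
\frac1J\sum_{j=1}^Jh_{K_X}(x_j)\geq\frac{(n+1)c}{2}\,J-O(1),
\]
and so $\limsup h_{K_X}(x_j)/j>0$.
\end{proof}

\section{Dense orbits of primitive automorphisms}

In this section we deduce Theorem \ref{thm:primitive}. We first list the known facts which are used here and in the next section. Let $f$ be an automorphism of a projective variety $X$, and let $x$ have dense orbit.

\begin{enumerate}
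\item[(F1)] Every proper closed subset of $X$ contains only finitely many $x_j$. This follows from the dynamical Mordell--Lang theorem for \'etale maps \cite{BGT}. In particular, $h_H(x_j)$ is bounded below for every big $\RR$-divisor $H$.
\item[(F2)] Let $g$ be an automorphism of a projective variety $Y$, and let $\pi\colon X\to Y$ be an equivariant surjective morphism. Then $\alpha_f(x)\geq\alpha_g(\pi(x))$, with equality if $\pi$ is generically finite \cite[\S4]{Mat}. If $\dim X-\dim Y\leq1$, then $\lambda_1(f)=\lambda_1(g)$ by the product formula of \cite{DN}.
\item[(F3)] If $X$ is smooth, then its Albanese morphism is surjective; see \cite{CLO}.
\item[(F4)] If $X$ is smooth, then $\alpha_f(x)=\lambda_i(f)/\lambda_{i-1}(f)$ for some $i$ whenever $\alpha_f(x)>1$. This is due to Song, Xie and Yang \cite{SXY}, and we use it only for Theorem \ref{thm:primitive}.(2).
\end{enumerate}

If $X$ is smooth and $q(X)=0$, then every class $H\in N^1(X)_\RR$ has a height $h_H$, well defined up to a bounded function, and $h_{f^*H}=h_H\circ f+O(1)$.

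\begin{lemma}\label{lem:linear}
Assume that $X$ is smooth, that $q(X)=0$, and that the eigenvalues of modulus one of $f^*$ are semisimple. If $\alpha_f(x)=1$, then $h_L(x_j)=O(j)$.
\end{lemma}

\begin{proof}
Choose the heights to depend linearly on $H$. Then $H\mapsto h_H(x_j)$ is a vector $\mathbf h_j\in N_1(X)_\RR$, and $\mathbf h_{j+1}=f_*\mathbf h_j+O(1)$. Decompose it according to whether the eigenvalues have modulus less than, equal to, or larger than one. The first component is bounded, and the second is $O(j)$ by semisimplicity. Summing a geometric series shows that the third is $f^j_*\mathbf h+O(1)$ for a fixed vector $\mathbf h$ in the expanding subspace. As $\alpha_f(x)=1$, this vector is zero.
\end{proof}

\begin{lemma}\label{lem:imprimitive}
Assume that $X$ is smooth, that $\lambda_1(f)>1$, and that the eigenvalues of modulus one of $f^*$ are semisimple. If a point with dense orbit lies on a neutral curve $C$, then $f$ is not primitive.
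\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem for the nef cone, there is a nef class $D\neq0$ with $f^*D=\lambda_1(f)D$. By Lemma \ref{lem:liouville} and semisimplicity, the class of $C$ is periodic, and so $D\cdot C=0$.

The curves $f^j(C)$ have bounded degree and the same arithmetic genus. Their closure in the Hilbert scheme is thus projective. The corresponding family covers $X$, because it contains a dense orbit. As $D$ is nef, it has degree zero on every component of every member of this family.

Now consider the nef reduction $X_\CC\dashrightarrow Y$ of $D$; see \cite[Theorem~2.1]{BCE}, and \cite{Leh} for real classes. The class $D$ is numerically trivial on its general fibres, and a curve through a very general point is contracted exactly when it has degree zero on $D$. The map is unique up to birational equivalence of $Y$, so it is $f$-equivariant. The covering family gives $\dim Y<\dim X$, and $D\neq0$ gives $\dim Y>0$.
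\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
Let $x$ have dense orbit. If $q(X)>0$, then the Albanese morphism is surjective by (F3) and generically finite by primitivity. In this case both statements follow from (F2) and Conjecture \ref{conj:ks} for abelian varieties \cite{Sil}.

Let $q(X)=0$, and suppose that $\alpha_f(x)=1$. For every $\varepsilon>0$ the class $\varepsilon L-K_X$ is big, so that (F1) gives
\begin{equation}\label{eq:vojta}
h_{K_X}(x_j)\leq\varepsilon\,h_L(x_j)+O_\varepsilon(1).
\end{equation}
By Lemma \ref{lem:linear}, it follows that $\limsup h_{K_X}(x_j)/j\leq0$. Theorem \ref{thm:dichotomy} then places $x$ on a neutral curve, contradicting Lemma \ref{lem:imprimitive}. This proves (1), and (2) follows from (1) and (F4).
\end{proof}

\section{Dense orbits on threefolds}

In this section $X$ is a smooth projective threefold, and $f$ is an automorphism with $\lambda_1(f)=\lambda_2(f)=\lambda>1$. We show that the Hodge index theorem can replace semisimplicity, and that Kawaguchi's theorem for surfaces can replace primitivity.

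\subsection{The invariant curve class}
The maps $f^*$ and $(f^*)^{-1}$ have spectral radius $\lambda$ on both $N^1(X)_\RR$ and $N_1(X)_\RR$. By the Perron--Frobenius theorem, there are nef classes $D_\pm\neq0$ with $f^*D_\pm=\lambda^{\pm1}D_\pm$. Since $\lambda^{\pm2}$ are not eigenvalues on $N_1(X)_\RR$, we have $D_+^2=D_-^2=0$.

The form $\langle U,V\rangle=U\cdot V\cdot L$ on $N^1(X)_\RR$ is non-degenerate with exactly one positive eigenvalue. The eigenspaces for $\lambda$ and $\lambda^{-1}$ are isotropic, again because $\lambda^{\pm2}$ are not eigenvalues. They are therefore lines, and $\langle D_+,D_-\rangle>0$. Put
\[
B=D_++D_-,\qquad\zeta=D_+\cdot D_-.
\]
Then $\zeta$ is invariant, $L\cdot\zeta>0$, $B^2=2\zeta$ and $B^3=0$. In particular, $\langle\,,\rangle$ is negative definite on the orthogonal complement of $B$.

\begin{lemma}\label{lem:big}
If $H\in N^1(X)_\RR$ and $H\cdot\zeta>0$, then $H+tB$ is big for all large $t$.
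\end{lemma}

\begin{proof}
Write $H=H_1-H_2$ with $H_1$ and $H_2$ ample. Then
\[
(H_1+tB)^3-3(H_1+tB)^2\cdot H_2=6t^2\,H\cdot\zeta+O(t).
\]
This is positive for large $t$, and Siu's criterion \cite[Theorem~2.2.15]{Laz} applies.
\end{proof}

\begin{lemma}\label{lem:invariant}
There is a class $M\in N^1(X)_\RR$ with $f^*M=M$ and $M\cdot\zeta=L\cdot\zeta$.
\end{lemma}

\begin{proof}
Let $N_0$ be the generalized eigenspace of $f^*$ for the eigenvalue $1$, and let $M$ be the component of $L$ in $N_0$. The intersection number of three generalized eigenvectors vanishes unless the product of their eigenvalues is $1$. Hence $M\cdot\zeta=L\cdot\zeta$, and for $U,V\in N_0$ we have
\[
\langle U,V\rangle=U\cdot V\cdot M,\qquad U\cdot V\cdot D_\pm=0.
\]

Let $U\in N_0$ satisfy $U\cdot\zeta=0$. We claim that $\langle U,B\rangle=0$. Since $D_+$ is a limit of ample classes, the form $(V,V')\mapsto V\cdot V'\cdot D_+$ has at most one positive eigenvalue. The span of $U$ and $D_-$ is isotropic for this form, and $D_-$ is not in its kernel. Thus $U-cD_-$ lies in the kernel for some $c\in\RR$. Pairing with $M$ shows that $c=0$, and pairing with $L$ gives $\langle U,D_+\rangle=0$. The same argument gives $\langle U,D_-\rangle=0$, which proves the claim.

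The class $M_m=f^{m*}M$ is a polynomial in $m\in\ZZ$, say of degree $d$. By the claim, the differences $M_m-M$ lie in a negative definite subspace. If $d\geq1$, then $\langle M_m-M,M_m-M\rangle$ therefore has degree $2d$ in $m$. However, $M\cdot M_m^2=M_{-m}\cdot M^2$, so that
\[
\langle M_m-M,M_m-M\rangle=M^2\cdot(M_{-m}-2M_m+M)
\]
has degree at most $d$. We conclude that $d=0$.
\end{proof}

\subsection{Points on neutral curves}

\begin{proposition}\label{prop:curve}
If $x$ has dense orbit and lies on a neutral curve $C$, then $\alpha_f(x)=\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:liouville}, we have $B\cdot f^j(C)=0$ for all $j$. By Lemma \ref{lem:big}, for some $t$ the class $2M-L+tB$ is represented by an effective $\RR$-divisor. For large $j$ its support does not contain $x_j$, by (F1), and hence does not contain $f^j(C)$. It follows that
\[
L\cdot f^j(C)\leq2M\cdot f^j(C)=2M\cdot C.
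\]
Thus the class of $C$ is periodic. Replacing $f$ by an iterate, we may assume that it is fixed.

The subschemes of $X$ with the class and the arithmetic genus of $C$ are parametrized by a projective scheme on which $f$ acts. Let $Y$ be the closure of the orbit of $[C]$. After a further iteration, $Y$ is irreducible and $f$ induces an automorphism $g$ of $Y$. The universal family $\mathcal C\to Y$ is flat with integral general fibre, so that $\mathcal C$ is a variety. The evaluation morphism $\mathcal C\to X$ is equivariant, and it is surjective because its image contains every $x_j$.

We claim that $\dim Y=2$. Suppose that $\dim Y\geq3$, and work over $\CC$. Then a general point $y\in X(\CC)$ lies on a one-parameter family of integral members of $\mathcal C$, which sweeps out a surface $\Sigma$. A smooth projective model of this family has a fibre $\Phi$ and a section $\Gamma$ contracted to $y$. The pull-back of $B$ is nef and orthogonal to $\Gamma+b\Phi$, which has positive square for large $b$. By the Hodge index theorem, this pull-back is numerically trivial. Hence $\langle\Sigma,B\rangle=0$, and so $\langle\Sigma,\Sigma\rangle<0$. A prime divisor of negative square is the only prime divisor in its numerical class. There are thus only countably many such surfaces, and they cannot contain a very general point. This proves the claim.

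Consequently $\mathcal C\to X$ is generically finite, and (F2) gives $\lambda_1(g)=\lambda$. Conjecture \ref{conj:ks} holds for automorphisms of smooth surfaces \cite{Kaw,KS3}. By (F2), applied to an equivariant resolution of $Y$, it holds for $g$. Therefore
\[
\alpha_f(x)=\alpha_{(g\times f)|_{\mathcal C}}([C],x)\geq\alpha_g([C])=\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Let $x$ have dense orbit, and suppose that $\alpha_f(x)<\lambda$. Conjecture \ref{conj:ks} holds for automorphisms of irregular smooth threefolds \cite{CLO}, so that $q(X)=0$.

We have $h_{D_\pm}(x_{j+1})=\lambda^{\pm1}h_{D_\pm}(x_j)+O(1)$. Hence $h_{D_-}(x_j)$ is bounded, and $h_{D_+}(x_j)=c\lambda^j+O(1)$ for some $c\in\RR$. As $\alpha_f(x)<\lambda$, we have $c=0$. Thus $h_B(x_j)$ is bounded. By Lemma \ref{lem:big} and (F1),
\begin{equation}\label{eq:below}
h_H(x_j)\ \text{is bounded below whenever}\ H\cdot\zeta>0.
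\end{equation}
Since $M$ is invariant, $h_M(x_j)=O(j)$. Taking $H=2M-L$ in \eqref{eq:below} gives $h_L(x_j)=O(j)$, and in particular $\alpha_f(x)=1$. By Proposition \ref{prop:curve}, the point $x$ lies on no neutral curve. Theorem \ref{thm:dichotomy} now shows that $\limsup h_{K_X}(x_j)/j>0$. This proves (2).

If $K_X\cdot\zeta\leq0$, then \eqref{eq:below} applies to $H=\varepsilon L-K_X$ for every $\varepsilon>0$. This gives \eqref{eq:vojta}, which is incompatible with (2). Finally, $\zeta$ is a product of nef classes, so that $K_X\cdot\zeta\leq0$ whenever $-K_X$ is pseudo-effective. This proves (1).
\end{proof}

\begin{remark}[Vojta's conjecture]\label{rem:vojta}
The hypotheses on $K_X$ in Theorems \ref{thm:primitive} and \ref{thm:threefold}.(1) serve only to establish \eqref{eq:vojta}. Vojta's main conjecture with empty divisor \cite{Voj} asserts that, for every number field $F$ of definition and every $\varepsilon>0$, the inequality $h_{K_X}\leq\varepsilon h_L+O(1)$ holds on $X(F)$ outside a proper closed subset. By (F1) it implies \eqref{eq:vojta}. Under this conjecture, both results therefore hold with no hypothesis on $K_X$.
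\end{remark}

\end{document}
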